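\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vn}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A short proof that the translation flow on the poly-plane converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider holomorphic maps from a product of half-planes to the half-plane which fix the diagonal pointwise.
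Gekhtman proved that the orbit of such a map under the translation flow stays near a linear function for a set of times of density one.
We give a short proof, based on the Schwarz lemma and the Poisson integral in one variable. The proof shows that the orbit in fact converges.
\end{abstract}

\maketitle

\section{Introduction}

Write $\H$ for the upper half-plane, $\D$ for the unit disk, and $\one$ for the vector $(1,\ldots,1)\in\C^n$.
We denote by $\mathcal{D}$ the set of holomorphic maps $f:\H^n\ra\H$ such that $f(\lambda\one)=\lambda$ for every $\lambda\in\H$.
The {\em translation flow} moves $f\in\mathcal{D}$ through the maps
$$f_t(z)=f(z-t\one)+t,\qquad t\in\R,$$
all of which lie in $\mathcal{D}$. The {\em linear part} of $f$ is
$$\g(z)=\sum_{j=1}^n\alpha_jz_j,\qquad\text{where }\alpha_j=\pd{f}{z_j}(i\one).$$
Differentiating $f(\lambda\one)=\lambda$ gives $\sum_j\alpha_j=1$, so that $\g(z+\lambda\one)=\g(z)+\lambda$.

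The main theorem of Gekhtman's paper \cite[Theorem 4.1]{Ge} says that, for any neighborhood $U$ of $\g$ in the compact-open topology, the times $t$ with $f_t\in U$ have density one in $\R$.
A remark following that theorem leaves open whether $f_t$ tends to $\g$. We prove both statements at once.

\vspace{2mm}
{\bf Theorem \ref{Main}.} {\em For every $f\in\mathcal{D}$, the maps $f_t$ converge locally uniformly to $\g$ as $|t|\ra\infty$.
In particular, for every neighborhood $U$ of $\g$, the proportion of $t\in[-\frac r2,\frac r2]$ with $f_t\in U$ tends to $1$ as $r\ra\infty$.}
\vspace{2mm}

The idea is to restrict $f-\g$ to a line $\lambda\mapsto x+\lambda\one$ with $x$ {\em real}.
By the Schwarz lemma, the restriction has nonnegative imaginary part and is $O(1/y)$ at $\lambda=iy$.
It is therefore the Cauchy transform of a finite measure, and so it also tends to zero in the horizontal direction. This is the direction in which the flow moves.

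\subsection{Earlier work}
The problem comes from the comparison of the Carath\'eodory and Kobayashi metrics on Teichm\"uller space.
A holomorphic retraction onto the Teichm\"uller disk of a Jenkins--Strebel differential with $n$ cylinders gives rise to an element of $\mathcal{D}$.
In proving that the two metrics differ, Markovic \cite{Ma} showed that for $n=2$ the periodic points of the flow are linear.
Gekhtman's theorem led to a criterion for a general Jenkins--Strebel disk to be a retract \cite{GeMa}.

The proof in \cite{Ge} has four steps. First, $\g$ is shown to be an extreme point of the compact convex set of maps with linear part $\g$.
Second, the flow-invariant maps are classified, by constructing an entire function on $\C^{n-1}$ and proving a Liouville theorem for it.
Third, the time averages of $f_t$ are shown to tend to $\g$. Finally, one takes weak limits of measures on the space of maps.
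Apisa, Aygun, Novikov, and Zimmer \cite[Appendix A]{AANZ} have recently given a self-contained account of the criterion of \cite{GeMa}.
It also goes through averaging and the classification of invariant maps by means of an entire function (their Lemma A.4).
None of the four steps is needed here, and the classification of invariant maps becomes a one-line corollary.

The individual tools we use are classical.
Lemma \ref{Disk} is the Schwarz lemma for the polydisk, and inequality \eqref{Julia} is a case of Julia's lemma (see \cite{Ab}).
That the first partials of $f$ are constant along the diagonal is observed in \cite{Ge}.
The characterization of Cauchy transforms is Nevanlinna's \cite{Ne}; see \cite{ATY} for analogues in several variables.
Subtracting the identity from a self-map and applying the Herglotz representation to what remains is also the mechanism of the Burns--Krantz rigidity theorem \cite{BK}.
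Totally real sets of uniqueness appear in the polarization arguments of \cite{Ma} and \cite[Appendix]{Ge}, although the set used there is different from ours.
What we add is the observation that $f-\g$ satisfies Nevanlinna's hypotheses on each line $x+\lambda\one$, and that this determines the asymptotics of the flow.

\subsection{An example in dimension two}
The map $f(z_1,z_2)=2z_1z_2/(z_1+z_2)$ belongs to $\mathcal{D}$ and has linear part $\g=\frac12(z_1+z_2)$. For $x\in\R^2$,
$$(f-\g)(x+\lambda\one)=\frac{\frac14(x_1-x_2)^2}{-\frac12(x_1+x_2)-\lambda}.$$
This is the Cauchy transform of a point mass. In general, the point mass is replaced by a finite positive measure.

\subsection{Outline}
In Section \ref{Lines}, we derive the two properties of $f-\g$ from the Schwarz lemma. In Section \ref{MR}, we deduce the main result.
Section \ref{PAR} restates it for an arbitrary unipotent subgroup of $\PSL_2(\R)$. The Appendix recalls the short proof of Nevanlinna's theorem.

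\section{Lines parallel to the diagonal}\label{Lines}

Put $\|z\|=\max_j|z_j|$. By a {\em disk in $\H$} we mean an open Euclidean disk whose closure is contained in $\H$.

\begin{Lemma}\label{Disk}
If $f\in\mathcal{D}$ and $B$ is a disk in $\H$, then $f(B^n)\subset B$.
\end{Lemma}

\noindent{\em Proof:}
Choose a M\"obius map $\H\ra\D$ which takes $B$ to a disk centered at $0$. It conjugates $f$ to a map $F:\D^n\ra\D$ with $F(0)=0$.
For $w\in\D^n\setminus\{0\}$, the Schwarz lemma applied to $\zeta\mapsto F(\zeta w/\|w\|)$ gives $|F(w)|\le\|w\|$. \qed

\begin{Proposition}\label{Key}
Let $f\in\mathcal{D}$ have linear part $\g$. For $x\in\R^n$, define $h_x:\H\ra\C$ by
$$h_x(\lambda)=(f-\g)(x+\lambda\one)=f(x+\lambda\one)-\lambda-\g(x).$$
Then $\im h_x\ge0$, and $|h_x(iy)|\le2\|x\|^2/y$ for all $y>2\|x\|$.
\end{Proposition}

\noindent{\em Proof:}
If $0<c<\im\lambda$, the $n$ points $x_j+\lambda$ lie in a single large disk contained in $\{\im>c\}$. By Lemma \ref{Disk}, so does $f(x+\lambda\one)$. Hence
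\begin{equation}\label{Julia}
\im f(x+\lambda\one)\ge\im\lambda\qquad\text{for all }x\in\R^n,\ \lambda\in\H.
\end{equation}
Equality holds at $x=0$, so the derivative of the left side in $x_j$ vanishes there.
That is, the holomorphic function $\lambda\mapsto\pd{f}{z_j}(\lambda\one)$ is real-valued. It is therefore constant, equal to $\alpha_j$.
In particular $\g(x)$ is real, and \eqref{Julia} says that $\im h_x\ge0$.

Since $h_0=0$, we may assume $x\neq0$ for the second claim. Put $R=y/\|x\|>2$, and expand
$$f(\zeta x+iy\one)-iy=\sum_{k\ge1}c_k\zeta^k,\qquad|\zeta|<R.$$
Here $c_1=\g(x)$, by the previous paragraph. Lemma \ref{Disk}, applied to disks centered at $iy$, bounds the modulus of the left side by $y$.
So $|c_k|\le yR^{-k}$ by Cauchy's estimate. Setting $\zeta=1$, we obtain
$$|h_x(iy)|=\Big|\sum_{k\ge2}c_k\Big|\le\frac{2y}{R^2}=\frac{2\|x\|^2}{y},$$
as claimed. \qed

\section{The main result}\label{MR}

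We combine Proposition \ref{Key} with the following standard fact, which is proved in the Appendix.

\begin{Lemma}[{\bf Nevanlinna \cite{Ne}}]\label{Nev}
Let $h:\H\ra\C$ be holomorphic, with $\im h\ge0$ and $h(iy)=O(1/y)$ as $y\ra\infty$. Then there is a finite positive measure $\mu$ on $\R$ such that
$$h(\lambda)=\int_\R\frac{d\mu(u)}{u-\lambda}\qquad\text{for all }\lambda\in\H.$$
\end{Lemma}

\begin{Theorem}\label{Main}
Let $f\in\mathcal{D}$ have linear part $\g$. Then $f_t\ra\g$ locally uniformly on $\H^n$ as $|t|\ra\infty$.
In particular, if $\vn>0$ and $U$ is an open neighborhood of $\g$ in the compact-open topology, then
$\{t\in[-\frac r2,\frac r2]\mid f_t\in U\}$ has measure at least $(1-\vn)r$ for all large $r$.
\end{Theorem}

\noindent{\em Proof:}
Fix $x\in\R^n$. By Proposition \ref{Key} and Lemma \ref{Nev}, there is a finite measure $\mu_x$ with
$$f_t(x+i\one)-\g(x+i\one)=h_x(i-t)=\int_\R\frac{d\mu_x(u)}{u+t-i}.$$
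The integrand has modulus at most $1$ and tends to $0$ as $|t|\ra\infty$. By dominated convergence, $f_t\ra\g$ pointwise on $(\R+i)^n$.

Each compact subset of $\H^n$ lies in $B^n$ for some disk $B$ in $\H$, so the family $\{f_t\}$ is locally uniformly bounded by Lemma \ref{Disk}.
By Montel's theorem, every sequence $f_{t_k}$ with $|t_k|\ra\infty$ has a locally uniformly convergent subsequence.
The limit agrees with $\g$ on $(\R+i)^n$. By the identity theorem, applied in one variable at a time, it agrees with $\g$ on $\H^n$.
Thus $f_t\ra\g$ locally uniformly.

Finally, choose $T$ so that $f_t\in U$ whenever $|t|>T$. The set in the statement has measure at least $r-2T$, which is at least $(1-\vn)r$ once $r\ge2T/\vn$. \qed

\vspace{2mm}

We recover the description of the periodic points, and hence of the fixed points, given in \cite{Ma} for $n=2$ and in \cite{Ge} for all $n$.

\begin{Corollary}\label{Cor}
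If $f\in\mathcal{D}$ and $f_T=f$ for some $T\neq0$, then $f$ equals its linear part.
\end{Corollary}

\noindent{\em Proof:} We have $f=f_{kT}\ra\g$ as the integer $k$ tends to infinity. \qed

\section{Other unipotent subgroups}\label{PAR}

For $\sigma\in\PSL_2(\R)$ and $f\in\mathcal{D}$, set $(\sigma\cdot f)(z)=\sigma f(\sigma^{-1}z_1,\ldots,\sigma^{-1}z_n)$.
This defines an action on $\mathcal{D}$ by homeomorphisms, and the translation $\tau_t(\lambda)=\lambda+t$ acts by $\tau_t\cdot f=f_t$.
The following sharpens \cite[Theorem 5.1]{Ge}.

\begin{Corollary}\label{Par}
Let $\{\gamma_t\}$ be a unipotent one-parameter subgroup of $\PSL_2(\R)$, written as $\gamma_t=\sigma\tau_{ct}\sigma^{-1}$ with $\sigma\in\PSL_2(\R)$ and $c\neq0$.
If $f\in\mathcal{D}$ has linear part $\g$, then $\gamma_t\cdot f\ra\sigma\cdot\g$ locally uniformly as $|t|\ra\infty$.
\end{Corollary}

\noindent{\em Proof:}
The first partials of $f$ are constant along the diagonal, so the chain rule shows that $\sigma^{-1}\cdot f$ also has linear part $\g$.
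Now apply Theorem \ref{Main} in the identity $\gamma_t\cdot f=\sigma\cdot(\sigma^{-1}\cdot f)_{ct}$. \qed

\section{Appendix: Cauchy transforms}

\noindent{\em Proof of Lemma \ref{Nev}:}
By Herglotz's theorem \cite[Chapter 7]{ABR}, every nonnegative harmonic function on $\H$ is the sum of a nonnegative multiple of $\im\lambda$ and the Poisson integral of a positive measure on $\R$. Thus
$$\im h(\lambda)=c\im\lambda+\int_\R\frac{\im\lambda}{|u-\lambda|^2}\,d\mu(u)$$
with $c\ge0$ and $\mu\ge0$. By hypothesis,
$$y\im h(iy)=cy^2+\int_\R\frac{y^2}{u^2+y^2}\,d\mu(u)$$
stays bounded as $y\ra\infty$. So $c=0$, and $\mu$ is finite by monotone convergence.
The holomorphic function $h(\lambda)-\int(u-\lambda)^{-1}d\mu(u)$ then has imaginary part zero, so it is constant.
Taking $\lambda=iy$ with $y\ra\infty$ shows that the constant is $0$. \qed

\end{document}
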